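\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Bicontact plugs via closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pinsky and Salmoiraghi that produces bicontact plugs on surface bundles over the circle, embeds them in Anosov flows, and relates them to geodesic flows. All of its assertions come from one explicit surgery along closed geodesics in an odd degree cover of a geodesic flow. We also prove their gluing theorem directly from a linear differential inequality, without assuming that the Reeb flow is periodic on the boundary.
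\end{abstract}

\maketitle

\section{Introduction}

The basic Anosov flows in dimension three are the geodesic flows of hyperbolic surfaces and the suspensions of hyperbolic toral automorphisms. Further examples are obtained by cutting and pasting. One can glue pieces along tori, as in the work of Franks and Williams \cite{FW}, Handel and Thurston \cite{HT}, B\'eguin, Bonatti and Yu \cite{BBY} and Paulet \cite{Pau}. One can also perform surgery along closed orbits, following Goodman \cite{Goo} and Fried \cite{Fri}.

Contact geometry makes the hyperbolicity of the result a local question. By an observation of Mitsumatsu \cite{Mit}, an Anosov flow is tangent to two contact structures of opposite signs. Hozoori \cite{Hoz} showed that such a pair on a closed manifold defines an Anosov flow whenever it is \textbf{strongly adapted}, meaning that a Reeb field of one structure is tangent to the other. This field is called the \textbf{Legendrian Reeb field}.

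Pinsky and Salmoiraghi \cite{PS} used this criterion to prove a gluing theorem and to construct building blocks on surface bundles. The purpose of this note is to give simpler proofs of both results. The first is \cite[Theorems 1.1 and 3.5]{PS}, where the Reeb fields are in addition assumed to be periodic.

\begin{theorem}[Gluing]\label{thm:gluing}
For $i=1,2$, let $M_i$ be a $3$-manifold with a strongly adapted bicontact structure, and let $T_i\subset\partial M_i$ be a quasi-transverse torus tangent to the Legendrian Reeb field. Suppose that $T_1$ and $T_2$ contain the same number of tangent orbits. Then the structures can be modified in arbitrarily thin collars of $T_1$ and $T_2$ so that, for a suitable identification of these tori, they form a strongly adapted bicontact structure on $M_1\cup M_2$. If this manifold is closed, the supported flow is Anosov.
\end{theorem}

Two flows are \textbf{almost orbit equivalent} if they become orbit equivalent when finitely many closed orbits are removed from each. For transitive Anosov flows this is the same as being related by Goodman--Fried surgeries \cite{Fri,Sha}.

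Let $\Sigma$ be a compact connected oriented surface of genus $g\geq1$ with $b\geq1$ boundary components, and let $V$ be a nowhere zero vector field on $\Sigma$. In \cite{PS}, such a pair is obtained from a vector field on a closed surface by deleting discs around its zeros, which have non-positive index. Let $C$ be a finite family of non-separating simple closed curves transverse to $V$, and let $\Lambda_C\subset\MCG(\Sigma)$ be the group generated by their Dehn twists. The main result of \cite{PS} is its Theorem 1.2, which we prove in the following form.

\begin{theorem}[Bundle plugs]\label{thm:bundle}
Let $f\in\Lambda_C$, and let $M_f$ be its mapping torus.
\begin{enumerate}
\item There is a strongly adapted bicontact structure on $M_f$ such that the first return map of the Legendrian Reeb field to $\Sigma$ represents $f$. The boundary is quasi-transverse, and the Reeb flow is periodic near it. The supported flow is obtained by Goodman surgeries from a fiberwise cover of the geodesic flow of $\Sigma$.
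\item This structure extends to a closed manifold containing $M_f$, where it supports a transitive Anosov flow. That flow is almost orbit equivalent to the geodesic flow of a closed hyperbolic surface.
\end{enumerate}
\end{theorem}

The proof in \cite{PS} starts from a structure built by hand on $\Sigma\times S^1$. The curves of $C$ are turned into closed orbits by convex surface theory and an isotopy of the positive contact structure, and the surgery theorem of Salmoiraghi \cite{Sal1,Sal2} is applied to them. The plug is closed up by the gluing theorem, and the initial flow is recognized as a cover of a geodesic flow through the classification results of \cite{Bar,BF1}. Barthelm\'e, Salmoiraghi and Tsang \cite{BST} have since developed this scheme in greater generality. Surgery along orbits lying in the fibers of a bundle is also used in \cite{BBMY}.

We keep the idea of \cite{PS} of stacking the twists at different heights in a long circle fiber, but we start from a cover of the geodesic flow of a closed surface. The required orbits are then already present, as lifts of closed geodesics, and the manifold is already closed. None of the tools just listed is needed. What remains is one local computation, Proposition~\ref{prop:surgery}, which is a variant of the surgeries of Foulon--Hasselblatt \cite{FH} and Salmoiraghi. It yields the new contact forms, the monodromy and a genus one Birkhoff section together. A theorem of Minakawa on toral suspensions then gives almost orbit equivalence with the geodesic flow itself, and not only with a cover.

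Tsang \cite{Tsa} recently proved that every transitive Anosov flow with orientable foliations on a graph manifold is almost orbit equivalent to a suspension, and his proof also lifts genus one surfaces to fiberwise covers. We do not need his theorem, because we are free to choose a cover of odd degree. For bicontact gluing along transverse boundaries, see \cite{Hoz2}.

\section{Bicontact structures and Birkhoff sections}

\textbf{Strongly adapted structures.} All objects are smooth, manifolds are oriented and plane fields are cooriented. A strongly adapted bicontact structure is a pair $(\alpha_-,\xi_+)$, where $\alpha_-$ is a negative contact form and $\xi_+$ is a positive contact structure containing the Reeb field $R_-$ of $\alpha_-$. A vector field $X$ spanning $\ker\alpha_-\cap\xi_+$, and its flow, are said to be \textbf{supported} by the pair. Thus $\xi_+=\langle R_-,X\rangle$. A torus is \textbf{quasi-transverse} if it contains a finite, nonzero number of closed orbits of $X$, its \textbf{tangent orbits}, and is transverse to $X$ elsewhere.

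\begin{theorem}[Hozoori \cite{Hoz}]\label{thm:Hoz}
On a closed $3$-manifold, a flow supported by a strongly adapted bicontact structure is Anosov, with orientable stable and unstable foliations.
\end{theorem}

\textbf{Birkhoff sections.} Blowing up a closed orbit replaces it by the torus of its normal directions, and the flow extends to this torus. Suppose that after blowing up finitely many closed orbits the manifold fibers over the circle, with connected fibers transverse to the flow. A fiber is then called a \textbf{Birkhoff section}, and the orbits that were blown up are its \textbf{boundary orbits}.

\begin{theorem}[Fried \cite{Fri}; Minakawa, see {\cite[Theorem A]{DS}}]\label{thm:genusone}
An Anosov flow with orientable foliations and a genus one Birkhoff section is almost orbit equivalent to the suspension of a hyperbolic matrix in $\mathrm{SL}_2(\Z)$ of positive trace. In particular it is transitive. Any two such suspensions are almost orbit equivalent.
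\end{theorem}

Every closed hyperbolic surface $S$ of genus $h$ contains a \textbf{closed chain}: simple closed geodesics $\ell_1,\dots,\ell_{2h+2}$ that cut $S$ into four $(2h+2)$-gons, such that cyclically consecutive ones meet once and the others are disjoint. The first $2h$ of them form a basis of $H_1(S)$. Those of odd index bound a subsurface of Euler characteristic $1-h$, and so do those of even index. The mapping class group acts on closed chains by passing to geodesic representatives.

\begin{theorem}[Birkhoff \cite{Bir}, Fried \cite{Fri}; see also {\cite[\S4]{CO}}]\label{thm:BF}
For every closed chain, the geodesic flow of $S$ has a genus one Birkhoff section whose boundary orbits are the geodesics $\ell_i$, taken with both orientations.
\end{theorem}

\textbf{Slow cutoffs.} Since $\int_0^\eps dt/t$ diverges, for every $\eps>0$ there is a smooth function $\rho_\eps\colon[0,\infty)\to[0,1]$ such that
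\[
\rho_\eps=1\text{ near }0,\qquad \rho_\eps=0\text{ on }[\eps,\infty),\qquad |t\rho_\eps'(t)|\leq\eps .
\]

\section{Gluing bicontact plugs}

This section is independent of the next two. We write the strongly adapted condition as an inequality that is linear in the contact Hamiltonian of $R_-$, and use it to reach the boundary model of \cite{PS}.

In coordinates $(s,x,\theta)$, set $e_1=\partial_s+x\partial_\theta$ and $e_2=\partial_x$. Given a function $H>0$ and an angle function $\psi$, let
\begin{equation}\label{eq:Hpsi}
\alpha_-=\frac{d\theta-x\,ds}{H},\qquad X=X^1e_1+X^2e_2,\qquad (X^1,X^2)=(\cos\psi,\sin\psi).
\end{equation}
We use the orientation for which $\alpha_-$ is negative.

\begin{lemma}\label{lem:criterion}
The Reeb field of $\alpha_-$ is $R_H=H\partial_\theta-(e_2H)e_1+(e_1H)e_2$. The pair $(\alpha_-,\langle R_H,X\rangle)$ is strongly adapted if and only if
\[
\D(H,\psi):=R_H\psi-\sum_{i,j}X^iX^j\,e_ie_jH>0 .
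\]
\end{lemma}

\begin{proof}
We have $[e_1,e_2]=-\partial_\theta$, and $\partial_\theta$ commutes with $e_1$ and $e_2$. Hence
\[
[R_H,e_i]=(e_ie_2H)\,e_1-(e_ie_1H)\,e_2,\qquad i=1,2.
\]
So $R_H$ preserves $\ker\alpha_-=\langle e_1,e_2\rangle$. As $\alpha_-(R_H)=1$, it is the Reeb field. The same formula gives $X\wedge[R_H,X]=\D(H,\psi)\,e_1\wedge e_2$. Therefore $\D>0$ exactly when $(R_H,X,[R_H,X])$ is a frame oriented oppositely to $(e_1,e_2,[e_1,e_2])$. This says that $\langle R_H,X\rangle$ is a contact structure of sign opposite to that of $\ker\alpha_-$.
\end{proof}

\begin{lemma}[Normal form]\label{lem:normal}
Let $T$ be a quasi-transverse boundary torus tangent to $R_-$. The number of its tangent orbits is even, say $2n$. For every small $\eps>0$, the strongly adapted structure can be modified in a given collar so that near $T$
\begin{equation}\label{eq:normal}
\alpha_-=\eps^{-1}(d\theta-x\,ds),\qquad X=\cos(n\theta)\,e_1+\sin(n\theta)\,e_2,
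\end{equation}
in coordinates $s,\theta\in\R/2\pi\Z$ and $x\leq0$ with $T=\{x=0\}$.
\end{lemma}

\begin{proof}
Since $R_-$ is tangent to $T$, the form $\alpha_-|_T$ is closed and nowhere zero. Its kernel has a closed leaf, namely a tangent orbit. So its leaves are the fibers of a circle bundle $\theta\colon T\to\R/2\pi\Z$. We choose $\theta$ to increase along $R_-$ and to make the tangent orbits equally spaced. Choose a second coordinate $s$ on $T$, and extend $s$ and $\theta$ to be constant along a vector field in $\ker\alpha_-$ transverse to $T$. Then $\alpha_-=(d\theta-x\,ds)/H$ for some functions $x$ and $H>0$. On $T$ we have $x=0$, and $H$ depends only on $\theta$. The contact condition says that $(s,x,\theta)$ are coordinates near $T$. Changing the signs of $s$ and $x$ if necessary, we are in the situation \eqref{eq:Hpsi} with $x\leq0$.

The tangent orbits are the zeros of $\sin\psi$ on $T$, and along them $0<\D(H,\psi)=H\partial_\theta\psi$. So, as $\theta$ increases, $\psi$ crosses multiples of $\pi$ only upwards, and the number of tangent orbits is an even number $2n$. After a translation of $\theta$, we have $\psi=n\theta$ on the tangent orbits, while elsewhere on $T$ the angles $\psi$ and $n\theta$ lie strictly between the same two consecutive multiples of $\pi$.

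\smallskip
\textbf{Step 1: making $\psi=n\theta$.} Let $\psi_t=(1-t)\psi+tn\theta$ for $t\in[0,1]$. On $T$, the function $\sin\psi_t$ vanishes only on the tangent orbits, and there $\D(H,\psi_t)=H\partial_\theta\psi_t>0$. By compactness there are constants $A\geq0$ and $c>0$ such that, on a fixed collar,
\[
\D(H,\psi)\geq c\qquad\text{and}\qquad \D(H,\psi_t)+A\sin^2\psi_t\geq c\quad\text{for all }t\in[0,1].
\]
For small $\delta>0$, choose $\eta(x)$ vanishing for $x\leq-2\delta$, with $0\leq\eta''\leq A$ everywhere and $\eta''=A$ on $[-\delta,0]$. Then $\eta$ and $\eta'$ are $O(\delta)$. Put $t(x)=\rho_\delta(-x)$ and $\tilde\psi=\psi_{t(x)}$. Since $R_{H-\eta}\,x=e_1H=O(|x|)$, the derivative of $t(x)$ along $R_{H-\eta}$ is also $O(\delta)$. Consequently
\[
\D(H-\eta,\tilde\psi)=\D(H,\psi_t)\big|_{t=t(x)}+\eta''\sin^2\tilde\psi+O(\delta)\geq c-O(\delta),
\]
because at every point either $t(x)=0$ or $\eta''=A$. For small $\delta$ we may therefore replace $(H,\psi)$ by $(H-\eta,\tilde\psi)$. Now $\psi=n\theta$ on some collar $-\delta'\leq x\leq0$.

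\smallskip
\textbf{Step 2: making $H$ affine.} For a positive integer $m$, let $H_0=\eps(1-mx)$. Then $R_{H_0}=\eps(\partial_\theta+m\partial_s)$ and $\D(H_0,n\theta)=\eps n>0$. For every small $\eps$ we have $H_0<H/2$ near $T$. Choose $m$ so large that $H_0>2H$ near $x=-\delta'$.

We take a regularized minimum, as one does to patch superharmonic functions. Let $\nu$ be smooth and concave with $\nu(t)=\min(1,t)$ outside $(1/2,2)$, and put $\mu(u_1,u_2)=u_1\nu(u_2/u_1)$. This function is concave and homogeneous of degree one. Its partial derivatives $\mu_1,\mu_2$ are nonnegative and never both zero. The chain rule, Euler's identity and concavity give
\[
\D(\mu(H,H_0),n\theta)\geq\mu_1\,\D(H,n\theta)+\mu_2\,\D(H_0,n\theta)>0 .
\]
So we may replace $H$ by $\mu(H,H_0)$, which equals $H$ near $x=-\delta'$ and $H_0$ near $T$.

\smallskip
\textbf{Step 3: shearing the coordinates.} Set $s'=s-m\theta$ and $x'=x/(1-mx)$. Near $T$ we have $\alpha_-=\eps^{-1}(d\theta-x'\,ds')$. The old and new frames $(e_1,e_2)$ agree along $T$, so the new angle function is still $n\theta$ on $T$. Repeat Step 1 in these coordinates. This time we can take $A=0$ and $\eta=0$, so $\alpha_-$ does not change and we obtain \eqref{eq:normal}.
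\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Apply Lemma~\ref{lem:normal} to $T_1$ and $T_2$ with the same $\eps$. As in \cite{PS}, consider the map
\[
(s,x,\theta)\longmapsto(-s,-x,\theta+\pi/n).
\]
It preserves both $\alpha_-$ and $X$ in \eqref{eq:normal}, and it exchanges the sides $x\leq0$ and $x\geq0$. The two collars therefore fit together into a two-sided collar on which \eqref{eq:normal} holds. The last assertion is Theorem~\ref{thm:Hoz}.
\end{proof}

\begin{remark}
The large shear $m$ takes the place of the boundary surgery in \cite{PS}. Gluing with a shear of a preferred sign goes back to \cite{HT}.
\end{remark}

\section{Trivial bundles inside covers of geodesic flows}

Let $S$ be a closed oriented hyperbolic surface. On $T^1S$, let $\alpha_-$ be the Levi-Civita connection form. Its Reeb field $R_-$ rotates the fibers. Let $X$ generate the geodesic flow, and put $\xi_+=\langle R_-,X\rangle$.

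Near an oriented simple closed geodesic of length $L$, the metric is $dv^2+\cosh^2v\,ds^2$. Let $x=\sinh v$, and let $\theta$ be the angle from $\partial_s$. For small $\delta$, on the solid torus $N=\{s\in\R/L\Z,\ |x|\leq\delta,\ |\theta|\leq\delta\}$ we have $\xi_+=\ker\alpha_+$, where
\begin{equation}\label{eq:standard}
\alpha_-=d\theta-x\,ds,\qquad \alpha_+=dx-p\,ds,\qquad p=(1+x^2)\tan\theta .
\end{equation}
With $\Omega=dx\wedge d\theta\wedge ds$, we get $\alpha_-\wedge d\alpha_-=\Omega$ and $\alpha_+\wedge d\alpha_+=-p_\theta\,\Omega$. These formulas hold locally along any geodesic. This recovers the well known fact that $(\alpha_-,\xi_+)$ is strongly adapted, for the orientation that makes $\alpha_-$ negative.

\begin{definition}
A solid torus $N$ with the structure \eqref{eq:standard} is a \textbf{standard neighborhood} of the closed orbit $\gamma=\{x=\theta=0\}$.
\end{definition}

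A \textbf{$k$-spin structure} on $S$ is a homomorphism $u\colon H_1(T^1S;\Z)\to\Z/k$ with value $1$ on the fiber. It defines a $k$-fold fiberwise cover of $T^1S$. If $k$-spin structures exist, they form a torsor over $H^1(S;\Z/k)$. For an oriented simple closed curve $\ell$, we write $u(\ell)$ for the value of $u$ on the curve of unit tangent vectors of $\ell$. Reversing $\ell$ changes the sign of $u(\ell)$. We use the classical fact that, \emph{for $k$ odd, $\MCG(S)$ acts transitively on the set of $k$-spin structures} (see \cite{Jar,CS}, and compare \cite{BF2}).

\begin{proposition}\label{prop:cover}
Give $\Sigma$ a hyperbolic metric with geodesic boundary. Let $c_1,\dots,c_r$ be simple closed geodesics in $\Sigma$, and let $k$ be odd. There are a closed hyperbolic surface $S\supset\Sigma$ and a $k$-fold fiberwise cover $M\to T^1S$ such that:
\begin{enumerate}
\item the part of $M$ over $\Sigma$ is $\Sigma\times\R/2\pi k\Z$, where $(z,w)$ covers the unit vector at $z$ making angle $w$ with $V$;
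\item the lifted geodesic flow has a genus one Birkhoff section with no boundary orbit over any $c_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Attach to $\Sigma$ a connected hyperbolic surface with the same boundary lengths, chosen so that the closed surface $S$ has genus $h\geq2$ with $h\equiv1\pmod k$. Extend $V$ to $S$ with a single zero $z_0$. Its index is $2-2h$. The angle from $V$ maps $T^1(S\setminus z_0)$ to the circle, with degree $1$ on a fiber and degree $\pm(2-2h)$ on a meridian of the fiber over $z_0$. The degree modulo $k$ is therefore a $k$-spin structure $u$ on $S$. The associated cover $M$ satisfies (1).

Take a closed chain $\ell_1,\dots,\ell_{2h+2}$. Since $\ell_1,\dots,\ell_{2h}$ form a basis of $H_1(S)$, some $k$-spin structure $u_0$ vanishes on all of them. By the Poincar\'e--Hopf theorem, the values of $u_0$ on the suitably oriented curves of odd index add up to $\pm(1-h)=0$ in $\Z/k$. The same holds for even index. Hence $u_0$ vanishes on the whole chain. By transitivity, we can move the chain so that $u$ vanishes on it. The stabilizer of $u$ has finite index in $\MCG(S)$, so it contains a pseudo-Anosov class. After applying a high power of this class, no $\ell_i$ is one of the $c_j$.

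Let $P$ be the section given by Theorem~\ref{thm:BF} for this chain. A component $\tilde P$ of its preimage is a Birkhoff section in $M$. Since $u$ vanishes on each boundary circle of $P$, the covering $\tilde P\to P$ has degree one on each boundary circle. Capping these circles with discs gives an unbranched finite cover of a torus. So $\tilde P$ has genus one.
\end{proof}

\section{Changing the monodromy by surgery}

Goodman surgery cuts a flow along a transverse annulus close and parallel to a closed orbit, and reglues it by a power of the Dehn twist. We spread this twist over a wedge whose edge is the orbit, and turn it off slowly as we move away from the edge.

\begin{proposition}\label{prop:surgery}
Let $N$ be a standard neighborhood of a closed orbit $\gamma$ of a strongly adapted structure, and let $q\in\Z\setminus\{0\}$. One can replace $N$ by a solid torus $N'$ with a strongly adapted structure, equal to the old one near the boundary, so that:
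\begin{enumerate}
\item every Reeb orbit in $N'$ runs from $\{\theta=-\delta\}$ to $\{\theta=\delta\}$, and the resulting map of the $(s,x)$-annulus is the $q$-th power of a Dehn twist;
\item the new supported flow is obtained from the old one by Goodman surgery along $\gamma$.
\end{enumerate}
Moreover, given a Birkhoff section of the old flow for which $\gamma$ is not a boundary orbit, one can arrange that:
\begin{enumerate}
\item[(3)] the new flow has a Birkhoff section of the same genus, whose only additional boundary orbit is the core of $N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\int_{-1}^1dy/(1-y^2)$ diverges, there are $y_0<1$ and a smooth, odd, monotone function $F\colon\R\to\R$ such that
\[
F(y)=qL/2\ \text{ for }y\geq y_0,\qquad (1-y^2)\,|F'(y)|\leq\tfrac12 .
\]
Fix $F$, and let $\rho=\rho_\eps$ with $\eps$ small. The constants in $O(\eps)$ may depend on $F$. For $\theta>0$ write $y=x/\theta$ and set
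\[
\sigma=ds+\rho(\theta)F'(y)\,dy,\qquad a=1-\theta\rho'(\theta)\int_{-1}^{y}zF'(z)\,dz .
\]
For $\theta\leq0$ set $\sigma=ds$ and $a=1$. As $zF'(z)$ is odd, we have $\sigma=ds$ and $a=1$ outside the wedge $W=\{|x|\leq y_0\theta,\ 0<\theta\leq\eps\}$. Both are smooth on $N\setminus\gamma$. There we define
\[
\alpha_-'=a\,d\theta-x\,\sigma,\qquad \alpha_+'=dx-p\,\sigma .
\]

\textbf{The new pair is strongly adapted.} We have $d\sigma=K\,dx\wedge d\theta$ with $K=-\rho'(\theta)F'(y)/\theta$, and $a_x=xK$. Hence $d\alpha_-'=\sigma\wedge dx$, and
\[
\alpha_-'\wedge d\alpha_-'=a\,\Omega,\qquad
\alpha_+'\wedge d\alpha_+'=-(p_\theta-p^2K)\,\Omega,\qquad
\alpha_+'\wedge d\alpha_-'=0 .
\]
The last identity says that the Reeb field $R_-'$ of $\alpha'_-$ lies in $\ker\alpha_+'$. On $W$ we have $p/\theta=1+O(\eps)$ and $|\theta\rho'|\leq\eps$. Thus $a=1+O(\eps)$ and $p^2K=O(\eps)$, while $p_\theta\geq1$. For small $\eps$ both forms are therefore contact, with their original signs.

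\textbf{Filling in the core.} The values $\pm qL/2$ agree modulo $L$. So $F(x/\theta)$, extended by this constant to $\theta\leq0$, is a smooth function $\bar F\colon N\setminus\gamma\to\R/L\Z$. It depends only on the polar angle of $(x,\theta)$. Put $s'=s+\bar F$. Near $\gamma$ we have $a=1$ and $\sigma=ds'$, so in the coordinates $(s',x,\theta)$ the new forms are given by \eqref{eq:standard}. Let $N'$ be obtained from $N\setminus\gamma$ by adding the circle $\gamma'=\{x=\theta=0\}$ in these coordinates. The structure extends over $\gamma'$, which is a closed orbit.

\textbf{Proof of (1).} Along $R_-'$ we have $dx=\sigma=0$ and $d\theta=1/a>0$. For $x\neq0$, the total change of $s$ along an orbit is therefore
\[
-\int_0^\delta\rho(\theta)\,\frac{\partial}{\partial\theta}F(x/\theta)\,d\theta
=\sgn(x)\frac{qL}{2}+\int_0^\delta\rho'(\theta)F(x/\theta)\,d\theta .
\]
Modulo $L$, this is the smooth function $qL/2+\int_0^\delta\rho'(\theta)F(x/\theta)\,d\theta$, which by continuity also gives the change of $s$ for $x=0$. It equals $qL$ for $x\leq-\eps$ and $0$ for $x\geq\eps$. This proves (1), after replacing $q$ by $-q$ if the sign convention for Dehn twists requires it.

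\textbf{Proof of (2).} Normalize the new supported field $X'$ by $\sigma(X')=1$. Then
\begin{equation}\label{eq:X}
dx(X')=p,\qquad d\theta(X')=\frac xa,\qquad dy(X')=\frac p\theta-\frac{y^2}{a}.
\end{equation}
For small $\eps$, the last expression is bounded below by a positive constant on the sector $\{|y|\leq y_0\}$. So orbits cross this sector from one side to the other. Since $p$ and $a$ are even in $x$, they leave it at the height $\theta$ at which they entered. The same is true for $X$. Both fields are invariant under translation in $s$, so their crossing maps differ by a map $(s,\theta)\mapsto(s+\Delta(\theta),\theta)$ of the transverse annulus $\{y=y_0\}$. We have $\Delta=0$ for orbits that miss $W$. For small $\theta$ we have $\Delta=-qL$, because there $s'$ evolves as $s$ did before. The new flow is thus obtained by regluing this annulus by a power of the Dehn twist.

\textbf{Proof of (3).} Let $\varphi$ be the fibration that defines the given section, with $d\varphi(X)>0$. It is smooth near $\gamma$, and $\partial_s\varphi>0$ along $\gamma$. On $W$, formula \eqref{eq:X} shows that $dx(X')$ and $d\theta(X')$ are $O(\eps)$, whereas
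\[
ds(X')=1-\rho(\theta)F'(y)\bigl(1-y^2+O(\eps)\bigr)\geq\tfrac12-O(\eps).
\]
So for small $\eps$, the function $d\varphi(X')$ has a positive lower bound on $W$. Outside $W$ the flow has not changed. Since $\bar F$ is a smooth function of the polar angle, the blow-up of $N'$ along $\gamma'$ is the same manifold as the blow-up of $N$ along $\gamma$. On the blown-up manifold, $\varphi$ is a fibration transverse to $X'$ up to the boundary. Its fiber is the old section with finitely many points blown up, so it has the same genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Write $f=\tau_{c_r}^{q_r}\circ\dots\circ\tau_{c_1}^{q_1}$ with $c_j\in C$ and $q_j\neq0$, repetitions being allowed. Give $\Sigma$ a hyperbolic metric with geodesic boundary. Each $c_j$ is non-separating, so it is isotopic to a simple closed geodesic in the interior of $\Sigma$, which we orient and again call $c_j$. A curve transverse to $V$ has winding number zero with respect to $V$, and winding numbers are invariant under isotopy. Hence the angle from $V$ to the tangent of $c_j$ lifts to a function $w_j\colon c_j\to\R$. Choose an integer $m$ with $|w_j|<2\pi m$ for all $j$, and apply Proposition~\ref{prop:cover} with $k=2mr+1$.

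The closed manifold $M$ carries the lifted strongly adapted structure, and $R_-=\partial_w$ over $\Sigma$. The graph of $w_j+2\pi m(2j-1)$ is a closed orbit $\gamma_j$ contained in the slab
\[
\Sigma\times\bigl(4\pi m(j-1),\,4\pi mj\bigr)\subset\Sigma\times(0,2\pi k).
\]
Choose a standard neighborhood of $\gamma_j$ in the interior of this slab. These neighborhoods are disjoint. Apply Proposition~\ref{prop:surgery} to each in turn, with $q=q_j$, starting from the genus one section of Proposition~\ref{prop:cover}. We obtain a closed manifold $M'$ with a strongly adapted structure, whose supported flow has a genus one Birkhoff section.

Consider the part of $M'$ that comes from $\Sigma\times\R/2\pi k\Z$. The Reeb flow carries $\Sigma\times\{0\}$ through the slabs in order and back to itself, and the passage through the $j$-th slab is $\tau_{c_j}^{q_j}$. So the first return map represents $f$, and this part of $M'$ is $M_f$. Nothing has changed near its boundary. There the Reeb flow is periodic, and the supported flow is tangent to the boundary exactly along the lifts of the geodesics $\partial\Sigma$. Together with Proposition~\ref{prop:surgery}(2), this proves (1).

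By Theorem~\ref{thm:Hoz}, the supported flow on $M'$ is Anosov with orientable foliations. Both it and the geodesic flow of $S$ have genus one Birkhoff sections. By Theorem~\ref{thm:genusone} it is transitive, and the two flows are almost orbit equivalent. This proves (2).
\end{proof}

\end{document}
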